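# The root-free unimodular Eisenstein lattices of ranks 14 and 15, without a computer

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $O=\mathbb Z[\omega]$ be the ring of Eisenstein integers and $\theta=\sqrt{-3}$, so that $O/\theta=\mathbb F_3$. Lattices are positive definite hermitian $O$-lattices. The *norm* of $x$ is $|x|^2=(x,x)$, and a *root* is a vector of norm 2. *Root-free* means that the minimal norm is at least 3.

**Known results.** Feit [F] classified the unimodular lattices of rank at most 12, and Abdukhalikov [A] those of rank 13. Abdukhalikov and Scharlau [AS] proved that there are 58 indecomposable ones in rank 14 and 259 in rank 15. Exactly one and two of these, respectively, are root-free. These three lattices had been found by Nebe [N] and Schiemann [S].

The proof in [AS] constructs all 317 lattices, computes their automorphism groups by machine, and checks the mass formula. Its classification of the root-free lattices depends on this entire computation, and I know of no other proof. Recent related work of Höhn [H] treats the extremal 3-modular lattice of real dimension 26.

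**Result.** Put $Q(s,t)=s^2+t^2$ on $\mathbb F_3^2$. For independent $A,B\in\mathbb F_3^2$, let $C$ be the row space of the $4\times15$ matrix with columns
$$(1,p,Q(p))\quad(p\in\mathbb F_3^2),\qquad (0,A,z),\ (0,B,z)\quad(z\in\mathbb F_3).\tag{1}$$
Let $\Lambda(C)$ be generated by the vectors of $O^{15}$ orthogonal to $C$ modulo $\theta$, and the vectors $c/\theta$ with $c\in\mathbb Z^{15}$ and $c\bmod 3\in C$. Take $A=(1,0)$. Write $L_1$ for the lattice with $B=(0,1)$, and $L_2$ for the lattice with $B=(1,1)$.

**Theorem.**

1. There is exactly one root-free unimodular lattice of rank 14. Its automorphism group is $\mathbb Z_6\times G_2(3).2$, of order $2^8\cdot3^7\cdot7\cdot13$.
2. There are exactly two of rank 15, namely $L_1$ and $L_2$. The first is the exterior square of the Coxeter–Todd lattice $U_6$ and has group $\mathbb Z_2\times3.\mathrm U_4(3).2$, of order $2^9\cdot3^7\cdot5\cdot7$. The second has group $\mathbb Z_2\times(3^{1+2}_+\times3^{1+2}_+).\mathrm{SL}_2(3).2$, of order $2^5\cdot3^7$.

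**What is new, and what is not proved.** The proof and the construction (1) are new. The proof can be checked by hand. It uses no Siegel mass formula and no list of unimodular lattices of rank above 6.

It covers the assertions of the two theorems of [AS] about root-free lattices, including their groups. **It does not cover the enumeration of the lattices with roots. The totals 58 and 259, and the accompanying tables, still rest on the computation in [AS].**

The idea is to remove three orthogonal minimal vectors. This leaves a unimodular lattice of rank 11 or 12, and a theta identity shows that only three such lattices can occur. What remains is linear algebra over $\mathbb F_3$. The use of neighbours and harmonic theta series follows Kneser and Venkov; see [CS].

## 2. Notation and standard facts

A *line* of a lattice is the set of six unit multiples of a vector, and $k(N)$ is the number of root lines of $N$. Put $I_n=O^n$. The symbols $A_n,D_n,E_n$ denote the usual root lattices tensored with $O$. Put
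$$H_n=\{a\in O^n:\textstyle\sum a_i\equiv0\bmod\theta\}.$$
This lattice has determinant 3 and root lines $e_i-\omega^le_j$. Note that $H_2\cong A_2$.

**Root lattices** [F, C]. In an integral lattice without vectors of norm 1, the roots generate an orthogonal sum of lattices from the following table. Here $h=k/\mathrm{rank}$.

| | $A_n$ | $D_n$, $n\ge4$ | $H_n$, $n\ge3$ | $E_6$ | $E_7,\ U_5$ | $E_8$ | $U_6$ |
|---|---|---|---|---|---|---|---|
| $h$ | $(n+1)/2$ | $n-1$ | $3(n-1)/2$ | 6 | 9 | 15 | 21 |

All except $A_1,A_2,H_3$ contain $A_3$. The reflection group $W(R)$ acts trivially on $R^\#/R$, where $\#$ denotes the dual.

**Small ranks** [F]. The unimodular lattices of rank at most 6 are the $I_n$ and $U_6$. We have $\operatorname{Aut}U_6=6.\mathrm U_4(3).2$, of order $39191040$. An integral lattice of determinant 2 and rank $j\le5$ is the complement of a root in a unimodular lattice. It is therefore $I_{j-1}\oplus A_1$ or $U_5$, and $U_5\supset A_5$.

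**Gluing.** Let $S$ be primitive in a unimodular lattice $L$, with orthogonal complement $K$. Then $L/(S\oplus K)$ is the graph of an anti-isometry $S^\#/S\to K^\#/K$. Conversely, every anti-isometry gives a unimodular lattice. If $L$ is root-free, the minimal norms of two glued nonzero classes sum to at least 3.

A unimodular overlattice $I$ of $S$ corresponds to a unimodular overlattice $N$ of $K$. If $\theta I\subset S$, then
$$\Pi=\theta K^\#/\theta N\cong\theta S^\#/\theta I\tag{2}$$
is a subspace of the quadratic $\mathbb F_3$-space $N/\theta N$. The lattice $K$ consists of the vectors of $N$ orthogonal to $\Pi$. Orthogonality to an element of $N/\theta N$ is always meant modulo $\theta$.

**Modular forms** [BB, Q]. Put $q=e^{2\pi i\tau}$, and in weight $w$ put $f^*(\tau)=(\sqrt3\,\tau/i)^{-w}f(-1/(3\tau))$. A holomorphic function $f$ is a modular form for $\Gamma_1(3)$ exactly when $f$ and $f^*$ are power series in $q$. Let
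$$a=\sum_{z\in O}q^{|z|^2}=1+6q+6q^3+\cdots,\qquad b=\frac{\eta(\tau)^3}{\eta(3\tau)}=1-3q+6q^3+\cdots,$$
$$c=\frac{3\eta(3\tau)^3}{\eta(\tau)},\qquad t=c^3/27=q+3q^2+9q^3+\cdots.$$
Then $a^*=a$, $b^*=c$ and $a^3=b^3+c^3$. The ring of modular forms is $\mathbb C[a,t]$, with generators of weights 1 and 3. Its $*$-invariant subring is $\mathbb C[a,\Delta]$, where $\Delta=b^3t=q-6q^2+9q^3+\cdots$.

## 3. Theta series

In this section $N$ is unimodular of rank $m$, has no vector of norm 1, and $k=k(N)$.

**Lemma 1.**

(i) If $m=10$ or $11$, then $k=90$ or $66$ respectively. If $N$ is root-free and $m=14$ or $15$, it has $2912$ or $2220$ lines of norm 3 respectively.

(ii) If $m\le12$, then for every $v$, summing over root lines,
$$\sum_r|(r,v)|^2=\frac{2k}m|v|^2.$$
Thus if $k>0$, the roots span, and every component has $h=k/m$.

*Proof.* (i) The theta series lies in $\mathbb C[a,\Delta]$. In the four cases it must be
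$$a^{10}-60a^4\Delta,\qquad a^{11}-66a^5\Delta,$$
$$a^{14}-84a^8\Delta+252a^2\Delta^2,\qquad a^{15}-90a^9\Delta+540a^3\Delta^2.$$
The relevant coefficients are $540$, $396$, $17472$ and $13320$.

(ii) Let $f$ be the theta series with harmonic coefficient $|(y,v)|^2-|y|^2|v|^2/m$. It has weight $m+2$, is divisible by $q^2$, and satisfies $f^*=-f$. So $f/\Delta^2$ is an anti-invariant form of weight at most 2. All forms of these weights are invariant, so $f=0$. ∎

**Lemma 2.** Let $u\in N$, and let $k_u$ count the root lines orthogonal to $u$ modulo $\theta$. Suppose that $d>0$, $d\equiv|u|^2\pmod 3$ and $m-8\le d\le m-6$. Suppose that $u+\theta N$ has no vector of norm less than $d$, and has $\nu\ge0$ vectors of norm $d$. With $s=3d+18-2m$,
$$k-3k_u+3^{5-d}\nu=\tfrac32(s^2-9s+2m).$$

We need the following values of the right side.

| $(m,d)$ | (10,3) | (11,3) | (11,4) | (12,4) | (12,6) | (13,5) | (14,6) |
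|---|---|---|---|---|---|---|---|
| value | 9 | 3 | 21 | 9 | 90 | 18 | 30 |

*Proof.* Put
$$f=\sum_{y\in N}\omega^{(y,u)\bmod\theta}\,q^{|y|^2}=1+(9k_u-3k)q^2+\cdots.$$
Poisson summation gives $f^*=\sum_{v\in u+\theta N}q^{|v|^2/3}$. Both $f/b^d$ and $f^*/c^d$ are power series in $q$, and $b$ has no zeros. Hence $f/b^d$ is a modular form of weight $m-d$. With $e=m-d-6$, we can write
$$f=a^eb^d(b^6+\alpha b^3t+\gamma t^2).$$
Now
$$a^eb^{d+6}=1-3sq+\tfrac92(s^2+s-2m)q^2+\cdots,\qquad a^eb^{d+3}t=q+(12-3s)q^2+\cdots.$$
The coefficient of $q$ gives $\alpha=3s$. The coefficient of $q^{d/3}$ in $f^*$ gives $\nu=3^{d-6}\gamma$. The coefficient of $q^2$ in $f$ gives the identity. ∎

**Corollary 3.** Let $P$ have index 3 in four distinct unimodular lattices $N_1,\dots,N_4$ without vectors of norm 1. Then $\sum k(N_i)-6k(P)$ equals 90 in rank 12 and 30 in rank 14.

*Proof.* The group $P^\#/P$ has order 9, so $P^\#=\bigcup N_i$. Apply Lemma 2 to $N_1$ with $d=6$ and $u=\theta y$, where $y\in N_2\setminus P$. Here $k_u=k(P)$ and $\nu=3\sum_{i\ge2}(k(N_i)-k(P))$. ∎

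## 4. Triads

From now on $L$ is root-free and unimodular of rank $n\in\{14,15\}$.

A *triad* is a set of three orthogonal minimal lines of $L$ with representatives $x_i=\theta e_i$ such that $e_1+e_2+e_3\in L$. These four vectors generate a copy of
$$E=\{a\in O^3:a_1\equiv a_2\equiv a_3\bmod\theta\}.$$
The twelve minimal lines of $E$ form four triads, which are permuted transitively by $\operatorname{Aut}E$. The stabilizer of one has order $2\cdot27\cdot6$, so $|\operatorname{Aut}E|=1296$.

We have $\theta E^\#=H_3$. The nonzero classes of $E^\#/E$ are:

- 54 of minimal norm $2/3$, represented by the roots of $H_3$ divided by $\theta$;
- 24 of minimal norm 1, represented by the minimal vectors of $E$ divided by $\theta$;
- the two classes $\pm(e_1-e_2)$, of minimal norm 2.

In particular $E$ is primitive in $L$.

The form on $E^\#/E$ is the orthogonal sum of a module $O/3$, whose generators have norm $2/3$, and a symplectic plane over $\mathbb F_3$. It has at most $54\cdot24=1296$ isometries. The group $\operatorname{Aut}E$ acts faithfully, because the 54 shortest vectors lie in different classes. Therefore
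$$\operatorname{Aut}E\ \cong\ \operatorname{Isom}(E^\#/E).\tag{3}$$

Let $F\subset O^4$ be the inverse image of the tetracode $\langle(1,1,1,0),(0,1,-1,1)\rangle\subset\mathbb F_3^4$.

**Lemma 4.** $L$ contains no copy of $F$.

*Proof.* We have $F^\#=\theta^{-1}F$. Its 240 vectors of norm 1 lie at most three to a class, so they represent all 80 nonzero classes. Hence a copy of $F$ is primitive, and the dual of its complement $K$ has integer norms and minimum at least 2.

Take $N$ and the plane $\Pi$ from (2), with $I=I_4$. Since $K$ is root-free, each root of $N$ is orthogonal to exactly one of the four points (one-dimensional subspaces) of $\Pi$. Sum Lemma 2 over these points, with $d=3$ and $\nu=0$. This gives $k(N)=36$ in rank 10 and $k(N)=12$ in rank 11, contrary to Lemma 1. ∎

For a minimal vector $x=\theta e$, let $M(x)$ be the unimodular overlattice of $x^\perp$ corresponding to $Oe\supset Ox$. Put $k(x)=k(M(x))$.

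The nonzero classes of $(Ox)^\#/Ox$ have minimal norm 1 inside $Oe$, and $1/3$ outside it. So $M(x)$ has no vector of norm 1. Moreover, a generator $u$ of the space (2) is orthogonal to no root, and
$$|u|^2\equiv2\pmod 3,\qquad \min(u+\theta M(x))\ge8.\tag{4}$$

**Lemma 5.** The root components of $M(x)$ are of type $A_1$ or $A_2$. The components $A_2$ correspond bijectively to the triads containing $x$.

*Proof.* Let $\psi=(\cdot,u)\bmod\theta$, with the sign chosen so that $\alpha e+y\in L$ exactly when $\alpha\equiv\psi(y)$. Every linear map $A_3\to\mathbb F_3$ kills a root, by the pigeonhole principle. So only $A_1,H_2,H_3$ can occur.

On $H_j$, a functional killing no root has the form $\sum a_iy_i$ with distinct $a_i\in\mathbb F_3$. Thus $L\cap(Oe\oplus H_j)$ is $E$ for $j=2$ and $F$ for $j=3$. The second case is excluded by Lemma 4. Conversely, a triad with $x=x_1$ gives the component with root lines $e_2+\omega^le_3$. ∎

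**Lemma 6.** Let $n=15$, and let $r$ span a component $A_1$ of $M(x)$. The plane spanned by $x$ and $r$ contains exactly four minimal lines $x_i$ of $L$. It contains a root of each $M(x_i)$, and $\sum k(x_i)=36$.

*Proof.* Choose the sign of $r$ so that $e+r\in L$. The lattice $S=\langle x,e+r\rangle$ has determinant 6. Its minimal lines are $x_1=x$ and the three lines $\omega^le+r$. Their mutual inner products have norm 3, so each $M(x_i)$ has a root in the plane. The vectors $x_i/\theta$ generate the four subgroups of order 3 of $S^\#/S$. A proper integral overlattice of $S$ has index 3 and contains one of them, so $S$ is primitive.

Let $J=S^\perp$, and let $J_i\supset J$ correspond to $x_i/\theta$. Then $J_i$ has determinant 2, and $M(x_i)$ is the unique unimodular gluing of $A_1$ with $J_i$. Put
$$P=\{y\in M(x):2y\in Or\oplus J\}.$$
Each $P+J_i$ is such a gluing and contains $P$ with index 3. A root of $P$ outside $Or$ would lie in $J$, so $k(P)=1$. Apply Corollary 3. ∎

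**Proposition 7.** If $n=14$, every minimal line lies in a triad. If $n=15$, a minimal line $x$ in no triad has $k(x)\le8$, and $L$ contains a triad.

*Proof.* Suppose $x$ lies in no triad. Then $M(x)$ has root lattice $A_1^k$. For $n=14$, Lemma 2 and (4) give $k=18$, which is impossible in rank 13.

Let $n=15$ and suppose $k\ge9$. If $k=14$, then $|u|^2=\frac12\sum_r|(u,r)|^2\equiv1\pmod3$, contrary to (4). So the complement $J$ of the roots in $M(x)$ is root-free of rank $j=14-k$, with $1\le j\le5$. By gluing, $2J^\#\subset J$ and $\det J=2^l$, where $l\le j$ and $l\equiv j\pmod 2$.

If $l=j$, then $J$ is $I_j$ with its form doubled, and has roots. Otherwise $l\le j-2\le3$. A hermitian space over $O/2=\mathbb F_4$ of dimension at least 2 is isotropic. So $J$ is the kernel of a linear map $J'\to\mathbb F_4$, where $J'$ is one of
$$I_2,\quad I_2\oplus A_1,\quad I_4,\quad I_4\oplus A_1,\quad U_5.$$
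But such a map kills a vector of norm 1 or 2 in $I_2$, and kills a root in $A_5$. Hence $k\le8$.

If $L$ had no triad, Lemma 6 would now force $k(x)=0$ for all $x$. Distinct minimal lines satisfy $|(x,y)|^2\in\{0,1,3\}$, and the value 3 gives a root of $M(x)$. So all squared cosines would be $0$ or $\alpha=1/9$. The Delsarte–Goethals–Seidel bound [DGS], valid for $\alpha<2/(n+1)$, allows at most
$$\frac{n(n+1)(1-\alpha)}{2-(n+1)\alpha}=960$$
such lines in $\mathbb C^{15}$. There are 2220. ∎

## 5. Removing a triad

Let $T=\{x_1,x_2,x_3\}$ be a triad, with lattice $E$ and complement $K$. Let $N$ and $\Pi$ be given by (2), with $I=\bigoplus Oe_i$. The four points of $\Pi$ are $u_0$, corresponding to $e_1+e_2+e_3$, and $u_i$, corresponding to $e_j-e_l$ for $\{i,j,l\}=\{1,2,3\}$. Two facts follow directly from the gluing.

- The roots of $M(x_i)$ are those of the component $A_2$ belonging to $T$, together with the roots of $N$ orthogonal to $u_i$.
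- The vectors of $N$ orthogonal to $u_0$ form the overlattice $K^+$ of $K$ corresponding to $\theta E^\#$. Thus $K^+$ is the same for all four triads of $E$.

Call a pair $(N,\Pi)$ *admissible* if:

1. $N$ is unimodular of rank 11 or 12, without vectors of norm 1;
2. $\Pi\subset N/\theta N$ is a plane whose points $u_0,\dots,u_3$ have norms $0,1,1,1$;
3. no root is orthogonal to all of $\Pi$, and the numbers $k_{u_i}$ are $(21,15,15,15)$ in rank 11 and $(9,9,9,9)$ in rank 12.

**Proposition 8.** The map $(L,T)\mapsto(N,\Pi)$ is a bijection from isometry classes of root-free unimodular lattices of rank 14 or 15 with a triad to isometry classes of admissible pairs. Moreover $\operatorname{Aut}(L,T)\cong\operatorname{Aut}(N,\Pi)$. In rank 12, the root lattice of $N$ is $D_4^3$ or $H_3^4$.

*Proof.* A vector $y\in N$ of norm 1 would be glued to $\pm(e_1-e_2)$. Then $E$ and $y\pm(e_1-e_2)$ would generate $F$. This proves condition 1. Condition 2 follows from the integrality of $L$, and no root is orthogonal to $\Pi$ because $K$ is root-free.

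For $i\ne0$ and $v\in u_i+\theta N$, the vector $v/\theta$ is glued to a class of minimal norm $2/3$. So $|v|^2\ge7$. Lemma 2 gives $k-3k_{u_i}=21$ in rank 11 and $k-3k_{u_i}=9$ in rank 12. Also $\sum_{i=0}^3k_{u_i}=k$. In rank 11 we have $k=66$, and condition 3 follows.

In rank 12 we obtain $k_{u_0}=9$. Lemma 5 gives $k_{u_1}\le18$, so $k\le63$ and $h\le5$. By Lemma 1(ii), the possible root lattices $R$ with $h\ge3$ are
$$D_4^3,\quad H_3^4,\quad A_5D_4H_3,\quad A_7D_5,\quad A_6^2,\quad A_8H_4,\quad D_6^2,\quad H_4^3.$$
We exclude the last six.

- The determinants 72 and 32 of $A_5D_4H_3$ and $A_7D_5$ are not norms from $O$.
- A functional to $\mathbb F_3$ kills at least $5,9,1,8$ root lines of $A_6,A_8,H_4,D_6$ respectively. So $A_6^2$, $A_8H_4$ and $D_6^2$ have $k_{u_0}>9$.
- For $R=H_4^3$, the module $N/R\subset(O/3)^3$ has order 27. Its $\theta$-torsion, a subspace of $I_{12}/R=\mathbb F_3^3$, has order at least 9. It contains a word of weight 1 or 2, giving a vector of norm at most 2 outside $R$.

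Thus $k\le36$ for each of the four triads of $E$. By Corollary 3 applied to $K^+$, the four values sum to $54+90=144$. So all equal 36. This proves condition 3 and the assertion about root lattices.

By (3), every isometry between complements $K$ extends uniquely to the pairs $(L,E)$. This proves injectivity and the assertion about groups.

Conversely, let $(N,\Pi)$ be admissible, and let $K\subset N$ consist of the vectors orthogonal to $\Pi$. The class of $u_1/\theta$ has norm $1/3$ modulo $\mathbb Z$, so it generates an orthogonal summand $O/3$ of $K^\#/K$. The complement has order 9. It is killed by $\theta$, since $\theta K^\#\subset K+Ou_1$, so it is a symplectic plane.

We can therefore glue $K$ to $E$, obtaining a unimodular lattice $L$. The overlattice $I\cong I_3$ of $E$ corresponding to $N$ satisfies $\theta I\subset E$, and so determines a triad.

It remains to see that $L$ is root-free. Its nonzero vectors in $I\oplus N$ have norm at least 3 by conditions 1 and 3. Any other vector is $(y+v)/\theta$, with $0\ne y\in H_3$ and $v\equiv\pm u_i$. At least $k-k_{u_i}$ root lines have nonzero inner product with $v$. Lemma 1(ii) gives $|v|^2\ge27/6$ in rank 12. In rank 11 it gives $|v|^2\ge51/12$ for $i\ne0$, and $|v|^2\ge45/12$ for $i=0$, in which case 3 divides $|v|^2$. In every case $|v|^2\ge5$, so the vector has norm greater than 2. ∎

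An admissible plane has twelve bases with Gram matrix $\operatorname{diag}(0,1)$. Call these *good bases*, and write them as $(u_0,u_1)$.

## 6. Rank 14

Here $N$ has rank 11 and $h=6$, so its root lattice $R$ is $A_{11}$ or $E_6H_5$. A good basis defines a map $\psi:N\to\mathbb F_3^2$ killing no root. The pigeonhole principle excludes $A_{11}$.

Both $E_6$ and $H_5$ have discriminant module $O/3$, with generators of norm $4/3$ and $5/3$. The proper integral overlattice of $H_5$ is $I_5$. Hence $N$ glues the two modules isomorphically. This gluing is unique up to a unit, and its new vectors have norm at least $4/3+1>2$. The automorphism group of each component is $\mathbb Z_6$ times its reflection group. So $N$ exists, is unique, and
$$|\operatorname{Aut}N|=6\,|W(E_6)|\,|W(H_5)|=6\cdot51840\cdot9720.$$

Let $f_1,\dots,f_5$ be the coordinate vectors for $H_5$. Suppose $\psi(\theta f_1)\ne0$. Then two of the five values $\psi(f_i-f_1)$ agree modulo $\psi(\theta f_1)$, and some root $f_i-\omega^lf_j$ is killed.

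Thus $\Pi$ lies in $(\theta f_1)^\perp$, which is the image of $R$. Modulo its radical $\langle\theta f_1\rangle$, this space is $V\oplus V'$. Here $V$ is the five-dimensional quadratic space of $E_6$ modulo 3, with isometry group $\pm W(E_6)$, and $V'$ is the sum-zero subspace of $\mathbb F_3^5$. We count good bases in three steps.

*The component in $V$.* The 40 isotropic points of $V$ are each orthogonal to a root system $A_2^3$, with 9 lines. The other points are orthogonal to $A_5$ or $D_4$, with 15 or 12 lines. The four points of $\Pi$ must partition the 36 root lines. This happens exactly when $\Pi$ projects onto a totally isotropic plane.

There are $80\cdot24=1920$ bases of such planes. By Witt's theorem they form one $W(E_6)$-orbit, or two interchanged by $-1$. Change of basis by $\mathrm{GL}_2(3)$ permutes the orbits, and $-1$ is a square in that group. So there is one orbit.

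*The component in $V'$.* Now $u_0$ must be orthogonal to 12 root lines of $H_5$, so it has four pairs of equal coordinates. The vector $u_1$ must separate these pairs. Up to permutation and a common sign, the components are
$$(1,1,1,0,0),\qquad(0,1,-1,1,-1).$$
These 240 choices satisfy conditions 2 and 3.

*The radical.* There are nine lifts. The element $\operatorname{diag}(\omega^{d_i})\in W(H_5)$, where $\sum d_i=0$, changes a vector with component $(a_i)\in V'$ by $\pm(\sum d_ia_i)\theta f_1$. The two displayed vectors and $(1,1,1,1,1)$ are independent, so these elements permute the nine lifts transitively.

Hence there is exactly one class of pairs $(L,T)$, and
$$|\operatorname{Aut}(L,T)|=\frac{12\cdot6\cdot51840\cdot9720}{1920\cdot240\cdot9}=8748.$$
Each $M(x_i)$ has root lattice $A_2\oplus A_2^3\oplus A_2^2$. By Proposition 7, every minimal line therefore lies in six triads. So $L$ is unique and
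$$|\operatorname{Aut}L|=\frac{2912\cdot6}3\cdot8748=2^8\cdot3^7\cdot7\cdot13.$$

To name the group, we use Thompson's irreducibility argument (see [G]) and these facts from [At, JLPW]. The group $G_2(3).2$ has a faithful representation of degree 14 over $\mathbb Q(\omega)$. The group $G_2(3)$ has no proper subgroup of index below 351, and no nontrivial representation of degree below 14 in characteristic other than 3. In characteristic 3 it has just two nontrivial irreducible modules of degree at most 14. They have degree 7 and are interchanged by the outer automorphism.

A $G_2(3).2$-invariant lattice $\Lambda$ is thus irreducible modulo every prime, so $\Lambda^\#$ is a multiple of $\Lambda$. After scaling the form, $\Lambda^\#=\Lambda$ or $\Lambda^\#=\theta^{-1}\Lambda$. The second case would give an even unimodular $\mathbb Z$-lattice of rank 28, which is impossible.

If $\Lambda$ had minimum at most 2, its shortest vectors would generate an indecomposable lattice of rank 14. This would be $A_{14}$, $D_{14}$ or $H_{14}$. Their groups are extensions of a symmetric group of degree at most 15 by an abelian normal subgroup, and cannot contain $G_2(3)$. Hence $\Lambda\cong L$, and comparison of orders proves part 1.

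## 7. The four types of triad in rank 15

We shall establish the following table of root lattices.

| type | $N$ | $K^+$ | $M(x_i)$ | count |
|---|---|---|---|---|
| (a) | $D_4^3$ | $A_2^3$ | $A_2^2A_1^6$ | one class, mass $1/324$ |
| (b) | $D_4^3$ | $A_1^9$ | $A_2^2A_1^6$ | mass $1/324$ |
| (c) | $H_3^4$ | $A_2^3$ | $A_2^4$ | mass $1/972$ |
| (d) | $H_3^4$ | $H_3$ | $A_2^4$ | two classes, in $L_1$ and $L_2$ |

The *mass* of a type is $\sum1/|\operatorname{Aut}(L,T)|$ over its classes. By Proposition 8, it is the number of admissible planes of that type divided by $|\operatorname{Aut}N|$. We call the components of the root lattice $R$ of $N$ *blocks*.

### 7.1. The case $R=D_4^3$

The module $D_4^\#/D_4$ is a hermitian plane over $\mathbb F_4$. Its nine nonzero isotropic classes have minimal norm 1, and its other six nonzero classes have minimal norm $3/2$. Scalars and triality induce all 18 of its isometries. The kernel of the action of $\operatorname{Aut}D_4$ is $W(D_4)$, of order 192.

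The glue code $N/R$ has dimension 3, so each pair of blocks supports a nonzero word. Both entries of this word must have minimal norm $3/2$. Orthogonality then gives
$$N/R=\langle q_1+p_2,\ q_2+p_3,\ q_3+p_1\rangle,$$
where $p_i,q_i$ is an orthonormal basis for block $i$. All nonzero words have norm at least 3, and the code has $3^3\cdot6$ automorphisms. So $N$ exists, is unique, and $|\operatorname{Aut}N|=162\cdot192^3$.

We have $N/\theta N=(\mathbb F_3^4)^3$. On each block a good basis gives four columns $a_i\in\mathbb F_3^2$, with $a_i\ne\pm a_j$ for $i\ne j$. There are two possibilities.

- No column is zero. There are 384 choices, and all four points of $\Pi$ have weight 3 on the block.
- One column is zero. One *special* point of $\Pi$ has weight 3, and the others have weight 2. There are 192 choices for each special point. The block contributes to $\Pi$ a form of rank one, whose radical is the special point.

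The roots orthogonal to a vector of weight 3 form $A_2$. For weight 2 they form $A_1^3$. So condition 3 is automatic. Condition 2 leaves two cases:

- **(a)** two blocks have special point $u_0$, and the third has none;
- **(b)** the three blocks have special points $u_1,u_2,u_3$, in some order.

Each case has $6\cdot192^3$ good bases, and hence mass $6/(12\cdot162)=1/324$.

The group $W(D_4)$ is transitive on each set of 192 choices. It has two orbits on the 384 choices, and these are interchanged by $u_1\mapsto-u_1$. Since $\operatorname{Aut}N$ permutes the blocks transitively, type (a) is a single class.

### 7.2. The case $R=H_3^4$

The module $H_3^\#/H_3$ is a symplectic plane over $\mathbb F_3$. All its nonzero classes have minimal norm 1. By (3), the group $\operatorname{Aut}H_3=\operatorname{Aut}E$ induces $\mathrm{SL}_2(3)$ on it.

The glue code $\Gamma=N/R$ has no word of weight 1 or 2. It therefore consists of words $(v,w,g_1v+g_2w,g_3v+g_4w)$ with all $g_i$ invertible. Isotropy forces $\det g_i=1$ and determines $g_4$ from the others. So there are $24^3$ codes, all equivalent to the tetracode tensored with $\mathbb F_3^2$. Thus $N$ exists, is unique, and
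$$|\operatorname{Aut}N|=1296^4\cdot4!/24^3=2^{10}3^{14}.$$

On each block, an element of $N/\theta N$ has a component in $H_3^\#/E$, a space of order 27. Zero is orthogonal to all nine root lines. The two root classes $\pm\delta$ are orthogonal to none. Each of the other 24 classes is orthogonal to an $A_2$.

So the points of $\Pi$ partition the root lines of a block as $3+3+3+0$ or $9+0+0+0$. A point taking nine lines in one block has components $\pm\delta$ in the others. It then has norm 0, and is $u_0$. This leaves two cases:

- **(c)** each of the four points has component $\pm\delta$ in exactly one block;
- **(d)** $u_0$ has components $(\pm\delta,\pm\delta,\pm\delta,0)$, and the other points have component $\pm\delta$ in the fourth block only.

In case (c), $\Pi$ maps onto a plane in $\Gamma$ whose four points have the four supports of size 3. Words of weight 3 are pure tensors. So this plane is the tetracode tensored with one of the four points of $\mathbb F_3^2$. That gives $4\cdot48$ bases in $\Gamma$. In each block, six of the nine lifts to $H_3^\#/E$ send the required point to $\pm\delta$.

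The remaining $3^8$ lifts of a basis differ by elements of $E^4/\theta N$. This space is totally isotropic and dual to $\Gamma$, so the 27 possible Gram matrices occur equally often. The mass of type (c) is therefore
$$\frac{4\cdot48\cdot6^4\cdot3^5}{12\cdot2^{10}3^{14}}=\frac1{972}.$$

### 7.3. Type (d)

The word of $u_1$ lies in exactly one of the four planes just described. This plane selects an overlattice $I_3$ of each block. In the resulting coordinates, $N$ is generated by the vectors of $I_{12}$ whose block sums lie in the tetracode, and the vectors $y\otimes(1,1,1)/\theta$ for tetracode words $y$. The plane $\Pi$ is represented in $N\cap I_{12}$.

Together with $T$, these coordinates give a frame $\theta I_{15}\subset L$. The frame and its partition $3+9+3$ are preserved by $\operatorname{Aut}(L,T)$.

Let $C$ be the reduction of $\theta L$ in $I_{15}/\theta I_{15}$. It is self-orthogonal. It is generated by two tetracode words, repeated along the blocks, and two words extending $u_0,u_1$.

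Label the nine coordinates of the first three blocks by $(s,t)\in\mathbb F_3^2$. Here $t$ labels the block, and $s$ is the value of $u_0$. The block sums of $u_1$ are $\pm(1,1,1,0)$. After a choice of signs, the columns of $C$ are
$$(0,1,0,z)\ \text{on }T,\qquad(1,s,t,s^2+\lambda_ts+\mu_t),\qquad(0,\alpha,1,z)\ \text{on block 4}.$$

Orthogonality of rows 2 and 4 gives $\sum\lambda_t=0$, so $\lambda_t$ is an affine function of $t$. After subtracting multiples of the first three rows, the last entry of the middle columns is a nonzero quadratic form in $(s,t)$. Such a form has 4, 6 or 8 nonzero values. Row 4 has weight divisible by 3, so the number is 8, and the form is anisotropic. A linear substitution now gives (1).

Conversely, take $u_0=s$ and $u_1=Q(s,t)$ on the first three blocks, and $u_0=\alpha$ and $u_1=z$ on the fourth. This gives an admissible plane for each $\alpha$.

The 16 linear maps preserving $Q$ up to sign have two orbits on ordered pairs of distinct points $\langle A\rangle,\langle B\rangle$. Perpendicular pairs have stabilizer of order 4, and the other pairs have stabilizer of order 2.

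Next we show that $C$ determines $L$. For an integer lift $c$ of a codeword, choose $\beta(c)\in I_{15}$ with $c/\theta+\beta(c)\in L$. The lattice is determined by the bilinear form $\beta(c)\cdot c'\bmod\theta$ on $C$. Integrality makes this form symmetric. The map $\operatorname{diag}(\omega^{d_i})$ changes it by $\pm\sum d_ic_ic_i'$.

These changes give all $3^{10}$ symmetric forms, provided that no nonzero quadratic form vanishes on the columns (1). In coordinates $(w,p,z)$, a form vanishing on the last six columns of (1) is
$$\kappa\,\ell_A(p)\ell_B(p)+w\,\ell(w,p,z),$$
where $\ell$ is linear and $\ell_A,\ell_B$ are nonzero linear forms vanishing at $A,B$. If it also vanishes on the first nine columns, then $\kappa\ell_A\ell_B$ is a multiple of the anisotropic form $Q$. This forces $\kappa=0$, and then $\ell=0$.

Thus $L\cong\Lambda(C)$, and exactly $3^5$ of these diagonal maps preserve $\Lambda(C)$. Every signed permutation preserving $C$ also preserves $\Lambda(C)$. Those preserving both triples of columns correspond, up to a common sign, to the affine maps $p\mapsto gp+p_0$ such that $Q\circ g=\pm Q$ and $g$ fixes $\langle A\rangle$ and $\langle B\rangle$.

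So type (d) has exactly two classes, and
$$|\operatorname{Aut}(L_1,T)|=3^5\cdot2\cdot9\cdot4=17496,\qquad|\operatorname{Aut}(L_2,T)|=8748.\tag{5}$$

## 8. Rank 15: completion of the proof

Let $L_*$ be the unique lattice having a triad of type (a).

**Step 1. A lattice with a triad of type (b) is $L_*$.**

Number the blocks so that $u_1$ is special in block 3. Using $W(D_4)$, represent it by $r_1+r_2+w$. Here $r_i$ is a real root in block $i$, and $w=(2,-1,-1,0)$ lies in block 3. After multiplying $e_2,e_3$ by cube roots of unity and possibly interchanging them,
$$\rho+w/\theta\in L,\qquad\text{where }\rho=(e_2-e_3+r_1+r_2)/\theta.$$

The vector $r_1-r_2$ is orthogonal to $u_1$, but not to the special point of block 1. It is therefore glued to $j(e_2+e_3)$ with $j=\pm1$. Put
$$\rho'=(\omega^je_2-\omega^{-j}e_3+\omega r_1+\omega^{-1}r_2)/\theta.$$
Modulo $\theta(I\oplus N)\subset L$, we have $\rho'-\rho\equiv\pm\bigl(j(e_2+e_3)+r_1-r_2\bigr)$. Hence $\rho'+w/\theta\in L$ too.

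Let $T'$ be the second triad through $x_1$, with lattice $E'$. It belongs to the $A_2$ in block 3, and $w/\theta\in\theta E'^\#$. So $\rho$ and $\rho'$ are roots of the lattice $K^+$ of $T'$. Since $(\rho,\rho')=-1$, the triad $T'$ is not of type (b). Since $M(x_1)$ has components $A_1$, it is of type (a).

**Step 2. A lattice with a triad of type (c) is $L_*$.**

Start with a triad of type (a). The lattice $N$ contains a vector $(\alpha,\beta,0)$ with $|\alpha|^2=|\beta|^2=3/2$. Both components are nonzero and isotropic modulo $\theta$, so have weight 3. The group $W(D_4)$ is transitive on vectors of weight 3. We may therefore represent $u_0$ by
$$v=(\alpha,\beta,(1,\omega,\omega^2,0)),\qquad |v|^2=6.$$

The root $v/\theta$ lies in $(K^+)^\#$, and hence in the lattice $N'$ of some triad of the same $E$. It lies outside the $A_2$ of $K^+$ in block 3, and is orthogonal to none of that component's three root lines. This cannot happen in $D_4^3$. So that triad has type (c).

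Consequently, if a copy of $E$ contains $n_a$ triads of type (a) and $n_c$ of type (c), then $3n_c-n_a\ge0$. Summing over classes of pairs $(L,E)$ gives
$$\sum\frac{3n_c-n_a}{|\operatorname{Aut}(L,E)|}=\frac3{972}-\frac1{324}=0.$$
So $n_a=3n_c$ always, which proves the step.

**Step 3. $L_2\cong L_*$.**

Write $[v]$ for the coordinate vector belonging to a column $v$ of (1). In $L_2$, the dependent columns $(1,1,0,1)$, $(1,-1,0,1)$ and $(0,1,0,0)$ give a triad. For its lattice $E'$, the vector $y=[1,1,0,1]+[1,-1,0,1]$ lies in $\theta E'^\#$. The orthogonal roots
$$[1,0,1,1]+[1,0,-1,1],\qquad[0,1,1,1]-[1,1,1,-1]$$
are both congruent to $y$ modulo $L_2$, so both lie in its $K^+$. As $H_3$ has no orthogonal roots, this triad is not of type (d). Steps 1 and 2 give $L_2\cong L_*$.

By Proposition 7, every root-free unimodular lattice of rank 15 is now known to be $L_1$ or $L_2$.

**Step 4. A bound for $g_2=|\operatorname{Aut}L_2|$.**

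All triads of types (a) and (b) occur in $L_2$, so it has $2g_2/324$ of them. Each of their lines lies in exactly two such triads. These lines therefore number $g_2/108$, and each lies in six planes of the kind described in Lemma 6.

A line in a triad has $k(x)=12$. In each of these planes the four values of $k$ are positive and sum to 36. So at least two of the four lines lie in no triad. By Proposition 7, a line in no triad lies in at most eight such planes. Counting minimal lines gives
$$\Bigl(1+\frac68\Bigr)\frac{g_2}{108}\le2220,\qquad\text{so}\qquad g_2<2\cdot69984.\tag{6}$$

**Step 5. $L_1\cong\bigwedge^2U_6$, and $L_1\not\cong L_2$.**

The lattice $\bigwedge^2U_6$ is unimodular. To see that it is root-free, we give the argument of [AS], which follows Coulangeon.

A nonzero element $\xi$ of rank $2r$ lies in $\bigwedge^2P$ for a primitive sublattice $P$ of rank $2r$. In a suitable orthonormal basis, $\xi=\sum_{i\le r}\sigma_if_{2i-1}\wedge f_{2i}$. Since $\xi^r/r!$ is a nonzero element of $\bigwedge^{2r}P$, we have $\prod|\sigma_i|^2\ge\det P$. Hence $|\xi|^2\ge r(\det P)^{1/r}$. For $r=1,2$, either $P$ or $P^\perp$ is a binary lattice without vectors of norm 1, so $\det P\ge3$. Thus $|\xi|^2\ge3$ for $r=1,2,3$.

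The group $\operatorname{Aut}U_6$ acts with kernel $\pm1$. Its image does not contain $-1$, since $i\notin O$. So $\bigwedge^2U_6$ admits the group $\mathbb Z_2\times3.\mathrm U_4(3).2$, of order $39191040$. By (6) it is not $L_2$, so it is $L_1$.

All triads of $L_1$ must now belong to the first class in (5), and each minimal line lies in at most four of them. Therefore
$$|\operatorname{Aut}L_1|\le17496\cdot\frac{4\cdot2220}3<2\cdot39191040.$$
The subgroup just found is thus the whole group.

**Step 6. The group of $L_2$.**

If one triad of $E$ has type (d), all four do. The fourth block is then $\theta E'^\#$ for a second copy $E'\subset L$ of $E$. Its roots are glued to those of $\theta E^\#$, so the relation between $E$ and $E'$ is symmetric. Thus triads of type (d) come in disjoint sets of eight.

In $L_2$ they form one orbit, with stabilizer of order 8748. So $69984$ divides $g_2$, and (6) gives $g_2=69984=2^5\cdot3^7$. In particular there is only one pair $\{E,E'\}$.

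This group acts faithfully on $E\oplus E'$. Indeed, by §7.3 an element acting trivially there is monomial, and its signed permutation is trivial. It is therefore $\operatorname{diag}(\omega^{d_p})$ on the other nine coordinates, with $d$ orthogonal to all products of two of $1,s,t,Q$. These products span all functions on $\mathbb F_3^2$, so $d=0$.

Since the rank is odd, $\operatorname{Aut}L_2=\{\pm1\}\times G$, where $G$ consists of the elements whose determinant is a cube root of unity. The stabilizer $G_0$ of $E$ in $G$ has index 2 and order $2^3\cdot3^7$. It is transitive on the four triads of $E$ and on those of $E'$. The frames of §7.3 match these two sets equivariantly.

The group $\operatorname{Aut}E$ acts on its triads through $\mathrm{SL}_2(3)\to\mathrm{PSL}_2(3)$. The kernel has order 108. Its normal Sylow 3-subgroup is $3^{1+2}_+$, generated by the cyclic shift and $\operatorname{diag}(1,\omega,\omega^2)$.

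Transitivity and comparison of powers of 3 now show that $G_0$ maps onto $\mathrm{PSL}_2(3)$ and contains $P=3^{1+2}_+\times3^{1+2}_+$ as a normal subgroup. No proper subgroup of $\mathrm{SL}_2(3)$ maps onto $\mathrm{PSL}_2(3)$. Hence $G_0/P$, which has order 24, is $\mathrm{SL}_2(3)$. This proves part 2. ∎

## References

- [A] K. Abdukhalikov, Unimodular Hermitian lattices in dimension 13, *J. Algebra* 272 (2004).
- [AS] K. Abdukhalikov and R. Scharlau, Unimodular lattices in dimensions 14 and 15 over the Eisenstein integers, *Math. Comp.* 78 (2009); arXiv:0710.3664.
- [At] J. Conway, R. Curtis, S. Norton, R. Parker and R. Wilson, *Atlas of Finite Groups*, Oxford, 1985.
- [BB] J. Borwein and P. Borwein, A cubic counterpart of Jacobi's identity and the AGM, *Trans. Amer. Math. Soc.* 323 (1991).
- [C] A. Cohen, Finite complex reflection groups, *Ann. Sci. École Norm. Sup.* 9 (1976).
- [CS] J. Conway and N. Sloane, *Sphere Packings, Lattices and Groups*, 3rd ed., Springer, 1999.
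- [DGS] P. Delsarte, J.-M. Goethals and J. Seidel, Bounds for systems of lines, and Jacobi polynomials, *Philips Res. Rep.* 30 (1975).
- [F] W. Feit, Some lattices over $\mathbb Q(\sqrt{-3})$, *J. Algebra* 52 (1978).
- [G] B. Gross, Group representations and lattices, *J. Amer. Math. Soc.* 3 (1990).
- [H] G. Höhn, The unique extremal threemodular lattice of rank 26, the generalized hexagon (2,8), and the tight Cayley-plane 5-design, arXiv:2609.25086.
- [JLPW] C. Jansen, K. Lux, R. Parker and R. Wilson, *An Atlas of Brauer Characters*, Oxford, 1995.
- [N] G. Nebe, Finite subgroups of $\mathrm{GL}_n(\mathbb Q)$ for $25\le n\le31$, *Comm. Algebra* 24 (1996).
- [Q] H.-G. Quebbemann, Modular lattices in Euclidean spaces, *J. Number Theory* 54 (1995).
- [S] A. Schiemann, Classification of Hermitian forms with the neighbour method, *J. Symbolic Comput.* 26 (1998).
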